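\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\begin{center}
{\Large\bf Monotonicity of neutron-star masses and radii\\[2pt] in Poincar\'e gauge gravity with quadratic torsion}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how algebraic quadratic torsion shifts the maximum mass, radius and binding energy of a static star, without choosing an equation of state or expanding in the spin--spin coupling $C$. The tool is a global comparison theorem for the Tolman--Oppenheimer--Volkoff equations. Suppose that a star is at least as dense at each pressure as some reference matter, and that its tangential pressure does not exceed its radial pressure. Then the reference matter supports a star of the same mass whose radius is at least as large, with equality only if the two stars coincide. For the effective fluid of Vashistha, Gannouji and Ganguly, this proves that every $C>0$ and every weak-polarization profile lower the maximum mass and the largest radius at given mass, a trend they found numerically for the DD2 equation of state. For the stiff spin fluid, which is the one compatible with baryon conservation, both effects have the opposite sign for all causal matter. Along smooth isotropic families, the binding energy decreases with $C$ in both models. For the stiff fluid we also obtain a sharp lower bound on the radius, which gives $C<4.5\times10^{38}$ under a weak assumption on the energy per baryon. The Rhoades--Ruffini bound of general relativity is a further special case of the theorem.
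\end{abstract}

\section{Introduction}

Neutron-star masses and radii probe gravity in the strong-field regime, but they also depend on the poorly known equation of state (EOS) of dense matter. When a modification of gravity is studied by integrating the Tolman--Oppenheimer--Volkoff (TOV) equations \cite{TOV} for one EOS, it remains open whether the resulting trends belong to the theory or to that EOS.

Theories with non-propagating torsion are a case in point. Eliminating torsion leaves Einstein's equations with an extra source quadratic in the spin density \cite{Hehl}. For a Weyssenhoff fluid in Einstein--Cartan theory this source is stiff, $w_{\rm spin}=1$ \cite{RS,OK}. Obukhov showed that it keeps this form, with a different coefficient, when all quadratic torsion invariants are added to the action \cite{Obukhov}. In Einstein--Cartan theory, compactness bounds and matching conditions are studied in \cite{LC,AC}, and Jockel and Menger found numerically, with polytropic matter, that torsion lowers masses and radii \cite{JM}.

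Vashistha, Gannouji and Ganguly \cite{VGG} constructed neutron stars in the general quadratic theory, where the spin--spin coupling $C$ can be large and of either sign. They identify the matter stress tensor differently, and obtain $w_{\rm spin}=-1/3$ and a pressure anisotropy. Their integrations with the DD2 EOS show that $C>0$ makes stars more compact, lowers the maximum mass and reduces the binding energy.

To free such statements from the EOS one needs to know that stiffer matter gives heavier and larger stars. This is widely assumed, but it does not follow by comparing solutions with equal central data, since those solutions can cross. Its best-known instance is the causal mass bound of Rhoades and Ruffini \cite{RR}, whose variational derivation Hartle noted to be incomplete \cite{Hartle}. The closest work to ours is that of Sun and Lattimer \cite{SL}. They identify the extremal causal EOS for the mass, the radius and other observables by optimal control, and obtain the signs of the switching functions by numerical integration. We have not found in the literature an analytic comparison of two arbitrary ordered equations of state.

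In this paper we prove such a comparison. It allows phase transitions, unstable configurations and anisotropy of one sign. We describe a star by the enthalpy enclosed by each isobar, whose evolution equation does not contain the EOS, and apply the sweeping method known from elliptic equations \cite{sweep}. The theorem is stated in Section~\ref{sec:theorem}.

We then apply it to spin-fluid stars. Within the model of \cite{VGG}, the three numerical trends become theorems at finite coupling. For the stiff fluid, the trends in maximum mass and radius are reversed, while the trend in binding energy persists. Finally, we bound $C$ from the measured radii.

\section{Quadratic torsion and the Weyssenhoff fluid}

\subsection{Action and spin--spin coupling}

We set $G=c=1$ and $\kappa=8\pi$, and follow the conventions of \cite{VGG}. The gravitational Lagrangian is $1/2\kappa$ times
\begin{equation}
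R+a_1T_{\mu\nu\rho}T^{\mu\nu\rho}+a_2T_{\mu\nu\rho}T^{\mu\rho\nu}+a_3T_\mu T^\mu
+\varepsilon^{\mu\nu\rho\sigma}\bigl(b_1T_{\mu\nu}{}^\lambda T_{\rho\sigma\lambda}+b_2T_{\mu\nu\rho}T_\sigma\bigr).
\end{equation}
For a Weyssenhoff fluid obeying the Frenkel condition, the five couplings enter only through \cite{VGG}
\begin{equation}\label{eq:C}
C=-\frac13\left[\frac{8A}{A^2+16b_1^2}+\frac{B}{\Delta}\right],
\end{equation}
where $A=4+2a_1+a_2$, $B=2a_1+a_2+3a_3-8$ and $\Delta=2(a_1-a_2-1)B+(4b_1-3b_2)^2$. Einstein--Cartan theory has $C=-1/2$. The mean square spin density is taken to be $\langle s^2\rangle=\hbar^2n^2/4$, with $n$ the baryon density. The spin energy density is then
\begin{equation}\label{eq:eta}
2C\kappa\langle s^2\rangle=\eta n^2,\qquad \eta=4\pi\hbar^2C .
\end{equation}

\subsection{Matter equation of state}\label{sec:matter}

We write an EOS as energy density against pressure, $\E=f(P)$ for $0<P<\bar P\le\infty$. We call $f$ \emph{admissible} if
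\begin{enumerate}
\item it is positive, strictly increasing and left-continuous;
\item on each compact subinterval it has finitely many jumps and is Lipschitz between them;
\item $I(P)=\int_0^Pf(x)^{-4/3}dx$ is finite.
\end{enumerate}
Jumps describe first-order phase transitions. The third condition concerns only $P\to0$. It holds if the surface density is nonzero, or if the adiabatic index tends to a value above $4/3$.

Cold matter is specified by a convex, $C^1$ and piecewise $C^2$ energy density $\rho(n)$, with $\rho(0)=0$ and $\rho'(0)>0$. Its pressure is $p=n\rho'-\rho\ge0$, and coexistence regions are intervals of constant $p$. We assume that $p$ is unbounded and that the resulting EOS $f_0$ is admissible. In a coexistence region $f_0$ takes the lowest density, so $\rho\ge f_0(p)$ in general. We call the matter \emph{causal} if $\rho-p$ is strictly increasing in $n$, as it is when the sound speed is below that of light.

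\subsection{Effective fluid variables}

Let $\E$, $P$ and $P_t$ be the effective energy density, radial pressure and tangential pressure. We consider two models:
\begin{align}
\text{I:}\quad&\E=\rho+\eta n^2,\qquad P=p-\frac{1-4\chi^2}{3}\eta n^2,\qquad P_t=P-2\chi^2\eta n^2,\label{eq:I}\\
\text{II:}\quad&\E=\rho+\eta n^2,\qquad P=P_t=p+\eta n^2.\label{eq:II}
\end{align}
Model I is that of \cite{VGG}. Its parameter $\chi$ measures the anisotropy of the spin correlations, and we consider weak polarization, $0\le\chi\le1/2$. Model II is the stiff fluid of \cite{OK,Obukhov}. In the isotropic case both read $P=p+w\eta n^2$, with $w=-1/3$ and $w=1$ respectively.

For a given $\rho(n)$ the two models are inequivalent. Consider an isotropic flow with expansion $\theta$. The Bianchi identity gives $u^\mu\nabla_\mu\E=-(\E+P)\theta$, while baryon conservation gives $u^\mu\nabla_\mu\E=-n\mu\theta$, where $\mu=\rho'+2\eta n$. Since
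\begin{equation}\label{eq:defect}
n\mu-(\E+P)=(1-w)\eta n^2,
\end{equation}
only model II can be compressed at fixed baryon number. We therefore regard it as the physical one, and Appendix~\ref{app:stress} identifies the stress by which the two differ. Both define consistent static problems, and we treat both.

\section{Stellar structure equations}

\subsection{Anisotropic TOV equations}

A static spherical configuration obeys
\begin{equation}\label{eq:TOV}
m'=4\pi r^2\E,\qquad P'=-(\E+P)\,\G-\frac2r(P-P_t),\qquad
\G(r,m,P)=\frac{m+4\pi r^3P}{r(r-2m)} .
\end{equation}
By a \emph{star} we mean a solution on $0\le r\le R<\infty$ with $m(0)=0$, with $2m<r$ for $r>0$, and with $\E,P>0$ for $r<R$ and $P(R)=0$. The density is bounded and piecewise continuous. The pressure is continuous, and locally Lipschitz on $(0,R)$. Differential relations are understood almost everywhere. We write $P_c=P(0)$ and $M=m(R)$, and set $\E=P=0$ and $m=M$ outside the star.

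We say that a star is \emph{dominated} by an admissible EOS $f$ if $P_c<\bar P$ and, throughout its interior,
\begin{equation}\label{eq:dom}
\E\ge f(P),\qquad P_t\le P .
\end{equation}
Such a star need not be stable, and its density need not be monotonic. Its pressure satisfies
\begin{equation}\label{eq:Pineq}
-P'\ge(\E+P)\,\G\ge\bigl(f(P)+P\bigr)\,\G>0,\qquad 0<r<R .
\end{equation}

\subsection{Enclosed enthalpy}

By \eqref{eq:Pineq} we may label the spheres of a dominated star by their pressure $x\in[0,P_c]$. On the sphere $P=x$ define
\begin{equation}
v(x)=\frac{4\pi}{3}r^3,\qquad H(x)=m+xv ,
\end{equation}
and set $v=H=0$ for $x\ge P_c$. In particular $H(0)=M$. We have $dH/dx=v+4\pi r^2(\E+x)/P'$, so \eqref{eq:Pineq} gives
\begin{equation}\label{eq:H}
\frac{dH}{dx}\ge-F(v,H,x),\qquad F=\frac{3v\,(r-2H+2xv)}{H+2xv}-v ,
\end{equation}
with equality for isotropic stars. Here $r=(3v/4\pi)^{1/3}$. The EOS does not appear in $F$.

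In the physical domain, where $m=H-xv$ satisfies $0<2m<r$, differentiation gives
\begin{align}
\frac{\partial F}{\partial v}&=\frac{3H(r-2m)}{(m+3xv)^2}+\frac{r-m+3xv}{m+3xv}>0,\label{eq:Fv}\\
\frac{\partial F}{\partial H}&=-\frac{6v}{m+3xv}-\frac{3v(r-2m)}{(m+3xv)^2}<0.\label{eq:FH}
\end{align}
For two points of this domain at the same $x$, it follows that
\begin{equation}\label{eq:mono}
v_1\ge v_2,\quad H_1\le H_2\quad\Longrightarrow\quad F(v_1,H_1,x)\ge F(v_2,H_2,x),
\end{equation}
with equality only if the points coincide. Indeed, along the segment from the second point to the first, $m$ does not increase and $r$ does not decrease, so the segment stays in the domain.

\subsection{Reference sequences}\label{sec:ref}

An \emph{$f$-star} is an isotropic star with $\E=f(P)$. For admissible $f$, Appendix~\ref{app:ref} establishes three facts.
\begin{enumerate}
\item[(a)] For each central pressure $z\in(0,\bar P)$ there is exactly one $f$-star $S_z$. It satisfies $2m/r\le8/9$. We mark its variables with a subscript $z$.
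\item[(b)] The function $H_z$ depends continuously on $z$ in the uniform norm, and $v_z(x)$ is continuous in $z$ for each $x>0$.
\item[(c)] $H_z\to0$ uniformly as $z\to0$.
\end{enumerate}
Thus, if a mass $M$ occurs in the sequence, it occurs at a smallest central pressure. We call the corresponding configuration the \emph{primary} star of mass $M$.

\section{Comparison of stellar configurations}

In this section $S$ is a fixed star dominated by $f$, and its variables carry no subscript. For $0<z\le P_c$ put
\begin{equation}
Y_z(x)=H(x)-H_z(x).
\end{equation}
We say that $S_z$ \emph{lies below} $S$ if $Y_z\ge0$ on $[0,P_c]$. This includes $M_z\le M$. From \eqref{eq:H},
\begin{equation}\label{eq:Y}
\frac{dY_z}{dx}\ge F(v_z,H_z,x)-F(v,H,x),\qquad 0<x<z .
\end{equation}
We shall raise $z$ from zero and show that $S_z$ stays below $S$ until its mass exceeds $M$.

\subsection{Ordering of the mass profiles}

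Suppose that $S_z$ lies below $S$, and that $m_z(r)>m(r)$ at some $r<R$. Put $x=P(r)$. If $P_z(r)\ge x$, the isobar $x$ of $S_z$ has radius at least $r$, and
\[
H_z(x)\ge m_z(r)+\tfrac{4\pi}{3}r^3x>H(x),
\]
which is excluded. Hence $P_z(r)<P(r)$, and \eqref{eq:dom} gives $m_z'\le m'$. The difference $m_z-m$ vanishes at the center and cannot increase where it is positive. For $r\ge R$ we have $m_z\le M_z\le M$. Therefore
\begin{equation}\label{eq:mass}
m_z(r)\le m(r)\qquad\text{for all }r .
\end{equation}
If $v(x)>v_z(x)$, it follows that the isobar $x$ encloses at least as much mass in $S$ as in $S_z$. This gives
\begin{equation}\label{eq:vY}
x\,(v-v_z)\le Y_z ,
\end{equation}
which also holds trivially when $v\le v_z$.

\subsection{Contact at the surface}\label{sec:surface}

Suppose that $S_z$ lies below $S$ and that $M_z=M$. Since $m<M$ for $r<R$, Eq.~\eqref{eq:mass} gives $R_z\ge R$. We show that $R_z=R$ forces $S=S_z$.

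Let $\psi(P)=\int_0^Pdx/(f(x)+x)$. This is finite, because $\psi(P)\le f(P)^{1/3}I(P)$, and its inverse is Lipschitz on $[0,\psi(P_c)]$. Put $\omega(r)=\psi(P(r))-\psi(P_z(r))$. As $\G$ increases with $m$, Eqs.~\eqref{eq:Pineq} and \eqref{eq:mass} give
\begin{equation}
-\omega'\ge\G(r,m_z,P)-\G(r,m_z,P_z)=\frac{4\pi r^2}{r-2m_z}(P-P_z)=b(r)\,\omega ,
\end{equation}
with $b$ bounded. Thus $\omega\exp\int b\,dr$ is nonincreasing, and $\omega(R)=0$ implies $\omega\ge0$. Consequently $\E\ge f(P)\ge f(P_z)$ throughout the star. The total masses agree, so both inequalities are equalities almost everywhere. Since $f$ is strictly increasing, $P=P_z$, and \eqref{eq:TOV} then gives $P_t=P$. Hence $S=S_z$.

\subsection{Contact at the center}\label{sec:center}

Suppose that $z=P_c$ and that $S_z$ lies below $S$. We show again that $S=S_z$.

The product $(f(P)+P)\,\G$ increases with both $P$ and $m$. By \eqref{eq:Pineq} and \eqref{eq:mass}, $P'\le P_z'$ wherever $P>P_z$. The central pressures agree, so $P\le P_z$ everywhere, which means $v\le v_z$.

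Equations \eqref{eq:mono} and \eqref{eq:Y} now show that $Y_z$ is nondecreasing. It is nonnegative and vanishes at $x=P_c$, so it vanishes identically. The equality case of \eqref{eq:mono} gives $v=v_z$. Thus $M_z=M$ and $R_z=R$, and Section~\ref{sec:surface} gives $S=S_z$.

\subsection{Persistence of the ordering}\label{sec:open}

Suppose that $z<P_c$ and that $S_z$ lies below $S$. We show that $S_{z'}$ lies below $S$ for every $z'$ close enough to $z$ with $M_{z'}\le M$.

First, there is a $\delta\in(0,z)$ such that
\begin{equation}\label{eq:layer}
Y_{z'}>0\quad\text{on }(0,\delta]
\end{equation}
for all such $z'$, including $z$. If $M_z<M$, this follows from $Y_z(0)>0$ and (b). If $M_z=M$, then $R_z>R$ by Section~\ref{sec:surface}, since $S_z\ne S$. Choose $\delta$ with $v_z(\delta)>v(0)$. By (b) the same inequality holds for $z'$ near $z$, so $v_{z'}>v$ on $[0,\delta]$. At a zero of $Y_{z'}$ in this interval, the right side of \eqref{eq:Y} is continuous and, by \eqref{eq:mono}, positive. Hence $Y_{z'}$ is strictly increasing near each of its zeros. Together with $Y_{z'}(0)\ge0$, this proves \eqref{eq:layer}.

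Next, $Y_z$ has no zero in $(\delta,P_c)$. Suppose that $x_0$ is the first one. Then $x_0<z$, because $Y_z=H>0$ on $[z,P_c)$. By \eqref{eq:vY}, $v\le v_z$ at $x_0$. The segment joining $(v,H)$ to $(v_z,H_z)$ therefore lies in the physical domain at $x_0$, and in a compact part of it for $x$ near $x_0$. The mean value theorem and \eqref{eq:Fv}--\eqref{eq:FH} give bounded positive functions $\alpha$ and $\beta$ with
\begin{equation}
\frac{dY_z}{dx}\ge\alpha\,(v_z-v)+\beta\,Y_z\ge-\frac{\alpha}{x}\,Y_z ,
\end{equation}
where the last step uses \eqref{eq:vY}. By Gr\"onwall's inequality, $Y_z$ cannot fall from a positive value to zero at $x_0$. This is a contradiction.

Finally, fix $z''\in(z,P_c)$. The function $Y_z$ has a positive minimum on $[\delta,z'']$, so (b) gives $Y_{z'}>0$ there for $z'$ near $z$. On $[z'',P_c]$ we have $Y_{z'}=H\ge0$. With \eqref{eq:layer}, this shows that $S_{z'}$ lies below $S$.

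\subsection{Comparison theorem}\label{sec:theorem}

The function $H$ has a positive minimum on $[0,P_c/2]$, so by (c) all $S_z$ with small $z$ lie below $S$. Let $z_1\le P_c$ be the largest number such that $S_z$ lies below $S$ for all $z<z_1$. By (b), $S_{z_1}$ also lies below $S$.

If $z_1=P_c$, then $S=S_{z_1}$ by Section~\ref{sec:center}. If $z_1<P_c$, then Section~\ref{sec:open} and the maximality of $z_1$ give values $z>z_1$, arbitrarily close to $z_1$, with $M_z>M$. In both cases $M_{z_1}=M$. The primary star of mass $M$ thus exists and has central pressure at most $z_1$. It lies below $S$, so \eqref{eq:mass} and Sections~\ref{sec:surface} and~\ref{sec:center} apply to it. We have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $f$ be admissible, and let $S$ be a star dominated by $f$, with mass $M$, radius $R$ and central pressure $P_c$. Then $f$ has a primary star $S_*$ of mass $M$, and
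\begin{equation}\label{eq:main}
R_*\ge R,\qquad P_{c*}\le P_c,\qquad m_*(r)\le m(r),\qquad H_*(x)\le H(x)
\end{equation}
for all $r$ and $x$. The first two inequalities are strict unless $S=S_*$. If $S$ is not itself an $f$-star, then some $f$-star with central pressure below $P_c$ has mass greater than $M$.}
\medskip

Taking $S$ to be an $f$-star shows that the primary star is the largest $f$-star of its mass. If the EOS has a white-dwarf branch, the primary star is a white dwarf at the masses which that branch reaches. At higher masses it is the neutron star, or the largest of any twins.

\section{Results for neutron stars}

\subsection{Mass--radius relations}

We first specify when the isotropic effective fluid defines an admissible EOS $f_\eta$. In model II this holds for every $\eta\ge0$. For $\eta>0$ we have $dP/dn\ge2\eta n$, so $f_\eta$ is increasing and locally Lipschitz. Moreover $\E\ge\rho\ge\rho'(0)n$, so
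\[
\int_0\E^{-4/3}dP\le\int_0f_0(p)^{-4/3}dp+2\eta\,\rho'(0)^{-4/3}\int_0n^{-1/3}dn<\infty .
\]
In the other cases $P(n)$ may fail to increase. We call $\eta$ \emph{regular} on a range $n<\bar n$ if $P\le0$ up to some $n_0\ge0$, if $dP/dn>0$ on $(n_0,\bar n)$, and if the resulting $f_\eta$ is admissible. Regularity is needed only for the reference sequence. A comparison with general relativity (GR) does not require it.

Consider a star of model I with $\eta>0$ and any profile $0\le\chi(r)\le1/2$. Equation \eqref{eq:I} gives $P_t\le P\le p$, and hence
\begin{equation}
\E>\rho\ge f_0(p)\ge f_0(P).
\end{equation}
The star is dominated by $f_0$ and is not an $f_0$-star. If $\chi=0$ and $0\le\eta'<\eta$, then at each $n$ the coupling $\eta'$ gives a smaller energy density and a larger pressure. So $\E>f_{\eta'}(P)$ whenever $\eta'$ is regular on the densities of the star.

Now consider a star of model II with causal matter and coupling $\eta$ of either sign. Let $\eta'>\eta$ be nonnegative, or regular on the densities of the star. At a point with density $n$ and pressure $P>0$, the coupling $\eta'$ would give a pressure above $P$. It therefore first reaches $P$ at some $n'<n$. Since $\E-P=\rho-p$ for every coupling, causality gives
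\begin{equation}
f_{\eta'}(P)=P+(\rho-p)(n')<P+(\rho-p)(n)=\E .
\end{equation}
Theorem 1 applies in all these cases.

\medskip\noindent\textbf{Theorem 2.} \emph{Let the matter be as in Section~\ref{sec:matter}, and let $S$ be any star with coupling $\eta$, mass $M$ and radius $R$. Assume one of the following:
\begin{enumerate}
\item[(i)] model I, with $\eta>0$, any profile $0\le\chi(r)\le1/2$, and $\eta'=0$;
\item[(ii)] model I, with $\chi=0$, $0\le\eta'<\eta$, and $\eta'$ regular on the densities of $S$;
\item[(iii)] model II, with causal matter, $\eta'>\eta$, and $\eta'$ nonnegative or regular on the densities of $S$.
\end{enumerate}
Then the isotropic sequence with coupling $\eta'$ contains a star heavier than $S$. It also contains a star of mass $M$ with radius greater than $R$ and with lower central effective pressure.}
\medskip

Cases (i) and (ii) extend the mass--radius results of \cite{VGG} from DD2 to every admissible EOS, and from the profiles integrated there to all weak polarizations. Case (iii) gives the opposite behavior. In model II the primary radius increases strictly with $C$ on all of $C\ge0$. The maximum mass is nondecreasing there, and strictly increasing wherever it is attained.

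Taking $\eta<0=\eta'$ in (iii) covers every negative coupling, including Einstein--Cartan theory. Each such star is lighter than the GR maximum and smaller than the primary GR star of equal mass. This agrees in sign with the polytropic results of \cite{JM}.

\subsection{Binding energy and baryonic mass}

The baryon number and binding energy are
\begin{equation}
N=\int_0^Rn\,dV,\qquad E_b=m_bN-M,\qquad dV=4\pi r^2e^\Lambda dr,\qquad e^{-2\Lambda}=1-\frac{2m}{r}.
\end{equation}
Consider a family of isotropic stars of fixed mass, parametrized by $\eta$. We call it \emph{smooth} if $R$ is $C^1$ in $\eta$, if $n(r,\eta)$ is continuous and piecewise $C^1$ in the interior, and if $m$ and $N$ can be differentiated under the integral sign.

A dot denotes $\partial/\partial\eta$ at fixed $r$. As in the theory of radial pulsations \cite{Chandra,HTWW}, introduce a displacement and a comoving derivative,
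\begin{equation}
\xi=-\frac{\dot m}{4\pi r^2(\E+P)},\qquad D=\frac{\partial}{\partial\eta}+\xi\frac{\partial}{\partial r}.
\end{equation}
Equation \eqref{eq:TOV} implies $\Lambda'+\G=4\pi re^{2\Lambda}(\E+P)$. Together with $\dot\Lambda=e^{2\Lambda}\dot m/r$ and $\dot m'=4\pi r^2\dot\E$, it gives
\begin{equation}
D\Lambda=-\G\xi,\qquad D\E=-(\E+P)\left[\frac{(r^2\xi)'}{r^2}-\G\xi\right].
\end{equation}
Therefore
\begin{equation}
\frac{\partial}{\partial\eta}\bigl(r^2e^\Lambda n\bigr)+\bigl(r^2e^\Lambda n\xi\bigr)'
=r^2e^\Lambda\left[Dn-\frac{n\,D\E}{\E+P}\right].
\end{equation}
Integrate over the star and include the motion of its surface. The boundary terms combine into
\[
4\pi R^2e^\Lambda n\left(\frac{dR}{d\eta}-\xi\right)=e^\Lambda\,\frac{n}{\E}\,\frac{dM}{d\eta}=0 ,
\]
where $n/\E\to1/\rho'(0)$ if the surface density vanishes. Using $D\E=\mu\,Dn+n^2$ and \eqref{eq:defect}, we obtain the exact relation
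\begin{equation}\label{eq:binding}
\left.\frac{dE_b}{d\eta}\right|_M=-m_b\int\frac{n^2}{\mu}\left[1+(1-w)\,\eta\,\frac{D\E}{\E+P}\right]dV .
\end{equation}

In model II the bracket equals one and $\mu=(\E+P)/n>0$, so the derivative is negative.

In model I we need the sign of $D\E$. Let the family consist of primary stars, with couplings $\eta\ge0$ that are regular on a common range containing their densities. Each star is dominated by the EOS of every smaller coupling. By the last inequality in \eqref{eq:main}, $H(x)$ is nondecreasing in $\eta$. An isobar moves at the rate $-\dot P/P'$, so
\begin{equation}
0\le\left.\frac{\partial H}{\partial\eta}\right|_x=\dot m+\frac{4\pi r^2}{\G}\dot P=\frac{4\pi r^2}{\G}\,DP .
\end{equation}
Since $DP=(\partial P/\partial n)\,Dn-n^2/3$, it follows that $Dn>0$, and hence $D\E>0$. The bracket in \eqref{eq:binding} is then at least one.

\medskip\noindent\textbf{Theorem 3.} \emph{At fixed gravitational mass, the binding energy decreases strictly with $C$ along every smooth family of model II. It also does so along every smooth family of isotropic primary stars of model I with regular couplings $C\ge0$.}
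\medskip

At $C=0$ the right side of \eqref{eq:binding} is independent of $w$. The two models therefore give the same first-order shift in binding energy, although their radii move in opposite directions.

\subsection{Bound on the spin--spin coupling}

Theorem 1 also gives quantitative bounds. Take a relativistic $\Gamma=2$ polytrope, with $P=k\rho_0^2$, $\E=\rho_0+P$ and central rest-mass density $\rho_{0c}$. Suppose that, for some mass $m_0$,
\begin{equation}\label{eq:m0}
\rho-p\le m_0n\quad\text{for }n\le\rho_{0c}/m_0,\qquad\text{and}\qquad\eta\ge km_0^2 .
\end{equation}
In model II we have $\eta n^2\le P$. At any pressure $P\le k\rho_{0c}^2$, the spin fluid therefore has $m_0n\le\sqrt{P/k}\le\rho_{0c}$, and
\begin{equation}
f_\eta(P)=P+\rho-p\le P+\sqrt{P/k}.
\end{equation}
The right side is the energy density of the polytrope, which is thus dominated by $f_\eta$.

\medskip\noindent\textbf{Theorem 4.} \emph{Under \eqref{eq:m0}, model II has a primary star with the mass of the polytrope and a radius at least as large.}
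\medskip

The bound is sharp. For $\rho=m_0n+an^2$ and $\eta=km_0^2$, the effective fluid is the polytrope with constant $k+a/m_0^2$, and $a>0$ may be arbitrarily small.

A standard published polytrope has $k=100\,M_\odot^2$, $\rho_{0c}=1.28\times10^{-3}M_\odot^{-2}$, $M=1.4\,M_\odot$ and $R=14.15$~km \cite{Font}. With $m_0=1$~GeV, the condition on the matter becomes $(\rho-p)/n\le1$~GeV for $n\le0.45~{\rm fm}^{-3}$. For comparison, a nonrelativistic free neutron gas reaches about $0.96$~GeV in this range.

The radius inferred from observations at $1.4\,M_\odot$ is $12.45\pm0.65$~km \cite{Miller}. Such inferences apply to model II, which is GR with the EOS $f_\eta$. If the observed stars are primary and smaller than $14.15$~km, Theorem 4 requires $\eta<km_0^2$. With $k=218~{\rm km}^2$, $m_0=1.324\times10^{-57}$~km and $\hbar=2.61\times10^{-76}~{\rm km}^2$, Eq.~\eqref{eq:eta} gives
\begin{equation}
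C<\frac{km_0^2}{4\pi\hbar^2}\simeq4.5\times10^{38}.
\end{equation}
No information on the EOS above $0.45~{\rm fm}^{-3}$ enters. The values $C\sim10^{37}$ used in \cite{VGG} satisfy this bound.

\subsection{Causal limit in general relativity}

Suppose that an admissible EOS $f$ is known up to a pressure $P_1$, and extend it by
\begin{equation}\label{eq:RR}
f(P)=f(P_1)+P-P_1,\qquad P>P_1 .
\end{equation}
Any continuation with $0\le dP/d\E\le1$ has $\E\ge f(P)$, whatever its phase transitions. By Theorem 1, no star made of such matter is heavier than the maximum mass of \eqref{eq:RR}, or larger than the primary star of \eqref{eq:RR} with the same mass.

This is an analytic and global proof of the mass bound of \cite{RR} and of the upper radius bound of \cite{SL}. It holds for every admissible low-density EOS, extends both bounds to anisotropic stars with $P_t\le P$, and shows that only stars obeying \eqref{eq:RR} can attain them.

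\section{Discussion and conclusions}

We have compared stars made of ordered equations of state through their enclosed enthalpy. This fixes the sign of the torsion-induced changes relative to GR, under the hypotheses of Theorems 2 and 3:
\begin{center}
\begin{tabular}{lccc}
\hline
&maximum mass&primary radius&binding energy\\
\hline
model I, $C>0$&lower&smaller&lower\\
model II, $C>0$&higher&larger&lower\\
model II, $C<0$&lower&smaller&higher\\
\hline
\end{tabular}
\end{center}
The first row shows that the findings of \cite{VGG} do not depend on the DD2 EOS. The second shows that two of them do depend on the choice of effective fluid. For the fluid compatible with baryon conservation, a positive coupling raises the maximum mass, and more compact stars require $C<0$.

The mass statements cover all equilibria, but the radius statements compare with the largest star of a given mass. They do not order the smaller members of twin pairs, or neutron stars light enough to have a white-dwarf counterpart. The binding-energy result concerns smooth isotropic families.

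We have also adopted the usual coarse-grained description, with $\langle s^2\rangle\propto n^2$ and vanishing effective pressure at the surface. A field-theoretic average of the four-fermion interaction gives a different effective fluid \cite{DTV}. Theorem 1 applies to that fluid too whenever \eqref{eq:dom} holds. We do not know whether the ordering \eqref{eq:main} also orders moments of inertia and tidal deformabilities, as the extremal results of \cite{SL} suggest.

\appendix

\section{Existence and continuity of the reference sequence}\label{app:ref}

We prove (a)--(c) of Section~\ref{sec:ref}. Existence is classical for a smooth EOS \cite{RSch}, and the argument for a finite radius is of the type used in \cite{RaRe}.

The function $f$ is Lipschitz on a closed interval with right endpoint $z$. Since $\G=O(r)$, the integral form of \eqref{eq:TOV} is a contraction for $P(r)$ on a short interval starting at $r=0$. This gives a unique solution near the center. Away from the center we use $x$ as the independent variable. The equations are then smooth in $(r,m)$ and piecewise continuous in $x$, so the solution continues uniquely through the jumps of $f$.

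The density decreases outward and the pressure is positive. Hence
\begin{equation}\label{eq:mean}
f(x)\,v\le m\le f(z)\,v ,
\end{equation}
and Buchdahl's inequality $2m/r\le8/9$ holds at every radius \cite{Buchdahl}. The structure equations give
\[
-\frac{d(r^2)}{dx}=\frac{2(1-2m/r)}{(f+x)(m/r^3+4\pi x)},\qquad 0\le-\frac{dm}{dx}\le\frac{4\pi r^4}{m}.
\]
With $c_0=(3/4\pi)^{1/3}$, it follows that
\begin{equation}\label{eq:apriori}
\frac{1}{6\pi\,(f(z)+3z)^2}\le-\frac{d(r^2)}{dx}\le\frac{3}{2\pi f(x)^2},\qquad
0\le-\frac{d(m^{2/3})}{dx}\le\frac{2c_0}{f(x)^{4/3}} .
\end{equation}
The solution therefore extends to all $x>0$, and $M_z^{2/3}\le2c_0I(z)$.

If the radius were infinite, then $\G\ge m/r^2$ and \eqref{eq:mean} would give
\[
\frac{m(r)}{r}\le\int_r^\infty\G\,dr=\psi(P)\le f(P)^{1/3}I(P)\le\frac{c_0\,m(r)^{1/3}}{r}\,I(P).
\]
Thus $m^{2/3}\le c_0I(P)\to0$ as $r\to\infty$, which is impossible for a positive increasing $m$. This proves (a).

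Next, $x/f(x)\le f(x)^{1/3}I(x)$, so \eqref{eq:mean} gives
\begin{equation}\label{eq:xv}
x\,v_z(x)\le M_z\,f(z)^{1/3}I(x),\qquad 0<x\le z .
\end{equation}
Together with the bound on $M_z$, this proves (c).

For (b), let $z_j\to z$, and extend $r$ and $m$ by zero for $x\ge z_j$. By \eqref{eq:apriori}, the functions $m^{2/3}$ are bounded and equicontinuous down to $x=0$, and the functions $r^2$ are so away from $x=0$. Every subsequence therefore has a convergent subsequence. The limit vanishes for $x\ge z$. For $0<x<z$ it has $r>0$, $m>0$ and $2m/r\le8/9$, by \eqref{eq:mean} and \eqref{eq:apriori}, so it satisfies the integral form of the equations. It is thus a solution with a regular center at pressure $z$, and equals $S_z$ by uniqueness. Hence the whole sequence converges. Equation \eqref{eq:xv} makes $xv$ uniformly small near $x=0$, so $H_{z_j}\to H_z$ uniformly.

\section{Relation between the two effective fluids}\label{app:stress}

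This appendix is not used in the proofs. It shows how the metric formulation of \cite{VGG} reproduces the pressure found in \cite{Obukhov}.

The spin current is $\tau^{\alpha\beta\gamma}=u^\alpha s^{\beta\gamma}$, with $s_{\beta\gamma}s^{\beta\gamma}=2s^2$. Its trace vanishes, and its axial and tensor parts have squares $-2s^2/3$ and $-4s^2/3$. Contracting it with the contorsion $K_{\alpha\beta\gamma}$ obtained in \cite{VGG} gives
\begin{equation}
\tau^{\alpha\beta\gamma}K_{\alpha\beta\gamma}
=2\kappa\left[-\frac23\,\frac{B}{\Delta}-\frac43\,\frac{4A}{A^2+16b_1^2}\right]s^2=4C\kappa s^2 .
\end{equation}
The dual tensor term drops out, because no pseudoscalar is quadratic in the single spatial vector $s^\mu$. By rotational covariance, the spatial part of $u^\alpha K_{\alpha\beta\gamma}$ is then $2C\kappa s_{\beta\gamma}$.

The matter action contains $-\int\sqrt{-g}\,\tau^{\alpha\beta\gamma}K_{\alpha\beta\gamma}\,d^4x$, which depends on the metric at fixed $K_{\alpha\beta\gamma}$. In the variational description of the fluid \cite{RS,OK}, the spin per particle is attached to a comoving orthonormal triad $e_i^\mu$, and $\sqrt{-g}\,nu^\alpha$ is held fixed. A spatial variation of the metric changes the triad by $\delta e_i^\mu=\tfrac12\delta g^{\mu\nu}e_{i\nu}$. The matter tensor therefore contains the spatial stress
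\begin{equation}\label{eq:extra}
4C\kappa\,s_{\mu\gamma}s_\nu{}^\gamma=4C\kappa\,(s^2h_{\mu\nu}-s_\mu s_\nu),\qquad h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu .
\end{equation}
The gravitational action contributes the spatial stress $2C\kappa(2s_\mu s_\nu-s^2h_{\mu\nu})$ \cite{VGG}. The sum is $2C\kappa s^2h_{\mu\nu}$, the isotropic spin pressure of model II. Model I results when the whole matter tensor is taken to be a perfect fluid with the torsion-free EOS, which leaves out \eqref{eq:extra}.

\end{document}
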